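\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A note on the irrationality of $p$-adic periods\\ of two cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-adic coupling of a mock modular form with its shadow attaches to a newform a $p$-adic constant, which is a non-Archimedean relative of its periods.
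We prove that this constant is irrational for the weight~$4$ form $\eta(z)^4\eta(5z)^4$ at $p=5$ and for the weight~$6$ form $\eta(z)^6\eta(3z)^6$ at $p=3$, and that the irrationality measures of the two numbers are less than $23.37$ and $190.4$, respectively.
These appear to be the first such results for newforms of weight greater than~$2$ without complex multiplication.
\end{abstract}

\section{Introduction}

Beukers \cite{Beu1987} explained the irrationality of $\zeta(3)$ by the fact that a certain Eichler integral continues analytically further than one would expect.
Calegari \cite{Cal2005} found the $p$-adic counterpart of this phenomenon: an Eisenstein series of negative weight is overconvergent, and for small~$p$ this can force its constant term, a $p$-adic zeta value, to be irrational.
He treated $\zeta_2(3)$ and $\zeta_3(3)$ in this way, and the arithmetic holonomy bounds of Calegari, Dimitrov and Tang \cite{CDT2024,CDT2025} later extended the argument to~$\zeta_2(5)$.

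Cusp forms have $p$-adic constants of their own.
Let $f$ be a newform of weight~$k$ with rational coefficients, and let $g$ be a weakly holomorphic form with rational coefficients which completes $f$ to a basis of its de Rham cohomology.
For a suitable complex number $\alpha_\infty$, the form $g-\alpha_\infty f$ is the $(k-1)$-st derivative of a mock modular form whose shadow is a multiple of~$f$.
This number is algebraic when $f$ has complex multiplication \cite{BOR2008}.
Guerzhoy, Kent and Ono \cite{GKO2010} discovered that iterating the operator $U_p$ produces a $p$-adic number which plays a similar role.
Bringmann, Guerzhoy and Kane \cite{BGK2012} used such numbers to correct mock modular forms to $p$-adic modular forms, and Candelori and Castella \cite{CC2017} interpreted them through the action of Frobenius on cohomology; see also~\cite{Gue2014}.

One expects these $p$-adic periods to be transcendental when $f$ has no complex multiplication.
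In weight~$2$, at a prime of multiplicative reduction, they fall within the transcendence theory of the Tate curve \cite{Ber1976}.
In higher weight there is no algebraic group to work with.
The results we are aware of, due to Guerzhoy \cite{Gue2025} and Tajima \cite{Taj2023,Taj2026}, establish the non-vanishing of constants of this kind, and we know of no newform of weight $k>2$ without complex multiplication for which irrationality has been proved.

In this note we prove it for two such forms.
Throughout, $(p,k)$ is one of the pairs $(5,4)$ and $(3,6)$, so that $k(p+1)=24$.
With $q=e^{2\pi iz}$, let
\[
f=\eta(z)^k\eta(pz)^k=\sum_{n\ge1}a(n)q^n
\]
be the newform of weight $k$ on $\Gamma_0(p)$.
Let $g=\sum_{n\ge-1}b(n)q^n$ be the unique weakly holomorphic form of the same weight and level which vanishes at the cusp~$0$ and satisfies $g=q^{-1}+O(q^2)$.
Explicitly,
\begin{alignat*}{3}
p&=5:&\quad f&=q-4q^2+2q^3+8q^4-5q^5+\dotsb,&\quad g&=q^{-1}+16q^2-108q^3+\dotsb,\\
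p&=3:&\quad f&=q-6q^2+9q^3+4q^4+6q^5+\dotsb,&\quad g&=q^{-1}+68q^2+1215q^3+\dotsb.
\end{alignat*}
The $p$-adic constant of $f$ is the limit
\begin{equation}
\label{eq:alpha}
\alpha_p=\lim_{n\to\infty}\frac{b(p^n)}{a(p)^n}\in\Q_p.
\end{equation}
Its existence is reproved in Lemma~\ref{lem:limit}.
Another rational choice of $g$ would replace $\alpha_p$ by $x+y\alpha_p$ with $x\in\Q$ and $y\in\Q^\times$.

We show that an Eichler integral of $g-\alpha_pf$ converges on a large $p$-adic disc, and we build from it a determinant which we estimate at every place.
This scheme, and in particular the Archimedean estimate, is that of the holonomy bounds \cite{CDT2024,CDT2025}, which rest on the work of Bost and Charles \cite{BC2022}.
In weight~$6$ the usual estimate for denominators is too weak, and we improve it by means of the Hasse invariant.
We recall that an unpublished draft of C.\,D.~Long on $p$-adic zeta values also combines a saving of this origin with an exact evaluation of the Bost--Charles integral on $X_0(p)$.
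We have not been able to consult it, and we claim no priority for these two devices; both are proved below in the form we need.

Our result is the following.

\begin{theorem}
\label{main}
The numbers $\alpha_5\in\Q_5$ and $\alpha_3\in\Q_3$ are irrational.
Their irrationality measures satisfy
\[
\mu(\alpha_5)<23.37\quad\text{and}\quad\mu(\alpha_3)<190.4.
\]
\end{theorem}

\section{Preliminaries}

\subsection{Irrationality measure}

\begin{definition}
The \emph{irrationality measure} $\mu(\xi)$ of $\xi\in\Q_p\setminus\Q$ is the infimum of those $\mu>0$ for which the inequality
\[
\Big|\xi-\frac AB\Big|_p<\max\{|A|,B\}^{-\mu}
\]
has only finitely many solutions in integers $A$ and $B>0$.
\end{definition}

For a prime $\ell$ we normalise $v_\ell(\ell)=1$ and $|\ell|_\ell=1/\ell$.
We also write $x_+=\max\{x,0\}$.

\subsection{Modular forms of level $p$}

Put $\theta=q\,\dd/\dd q=(2\pi i)^{-1}\dd/\dd z$, and let $E_\kappa=1+O(q)$ be the Eisenstein series of level~$1$ and weight~$\kappa$.
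The slash operator is normalised so that scalar matrices act trivially.
We denote by $W$ the Fricke involution, by $T_\ell$ the Hecke operators for $\ell\ne p$, and by $U$ the operator $\sum c(n)q^n\mapsto\sum c(pn)q^n$.
The group $\Gamma_0(p)$ has the two cusps $\infty$ and~$0$, and $\ord_0F=\ord_\infty(F|W)$.
By the valence formula, the weighted number of zeros minus poles of a non-zero form of weight $\kappa$ is $\kappa(p+1)/12=2\kappa/k$.

The form $f$ has simple zeros at both cusps and none in the upper half-plane~$\HH$, so it spans the cusp forms of weight~$k$.
The function
\[
h=\bigg(\frac{\eta(pz)}{\eta(z)}\bigg)^{24/(p-1)}\in q+q^2\Z[[q]]
\]
is a Hauptmodul for $\Gamma_0(p)$, with its zero at $\infty$ and its pole at~$0$.
In particular, $\Z[[q]]=\Z[[h]]$.
We use the classical identities
\begin{equation}
\label{eq:hj}
h\Big(-\frac1{pz}\Big)=\frac1{\rho\,h(z)}
\quad\text{and}\quad
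j=\frac{Q(h)}h,
\qquad\text{where}\;\rho=p^{12/(p-1)},
\end{equation}
with $Q(h)=(1+250h+3125h^2)^3$ for $p=5$ and $Q(h)=(1+27h)(1+243h)^3$ for $p=3$.
In terms of $h$ we have $g=(h^{-2}+16h^{-1}+56)f$ for $p=5$ and $g=(h^{-2}+30h^{-1}+135)f$ for $p=3$.
Thus all $b(n)$ are integers.

For even $\kappa\in\Z$, let $M_\kappa^!$ be the space of weakly holomorphic forms of weight $\kappa$ on $\Gamma_0(p)$ with rational coefficients.
Define $\psi_\kappa\in M_\kappa^!$ by
\[
\psi_0=1,\qquad
\psi_2=\frac{\theta h}h=\frac{pE_2(pz)-E_2(z)}{p-1},\qquad
\psi_4=\frac{81E_4(3z)-E_4(z)}{80}\quad\text{if}\;p=3,
\]
together with the rule $\psi_{\kappa+k}=\psi_\kappa f/h$.

\begin{lemma}
\label{lem:psi}
We have $\psi_\kappa\in1+q\Z[[q]]$, $\ord_0\psi_\kappa=2\kappa/k+O(1)$ and $M_\kappa^!=\psi_\kappa\,\Q[h,h^{-1}]$.
A non-zero $u\in M_\kappa^!$ which is holomorphic at $\infty$ equals $\psi_\kappa P(h)$, where $P$ is a polynomial of degree $\ord_0\psi_\kappa-\ord_0u$.
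If the $q$-expansion of $u$ is $\ell$-integral, then so is~$P$.
\end{lemma}

\begin{proof}
The first two claims follow from the definition, since $\ord_0(f/h)=2$.
The group $\Gamma_0(5)$ has two elliptic points, of order~$2$, and $\Gamma_0(3)$ has one, of order~$3$.
At an elliptic point of order~$e$, the order of vanishing in $z$ of a form of weight $\kappa$ is congruent to $-\kappa/2$ modulo~$e$.
By the valence formula these forced zeros are the only zeros of $\psi_2$ in~$\HH$.
The same holds for $\psi_4$ when $p=3$, because that form vanishes at the cusp~$0$.
Hence it holds for every~$\psi_\kappa$.
Consequently $u/\psi_\kappa$ is a modular function holomorphic on $\HH$ for each $u\in M_\kappa^!$, that is, a Laurent polynomial in~$h$.
The remaining claims follow from $\ord_0h=-1$ and $\Z[[q]]=\Z[[h]]$.
\end{proof}

In particular, every element of $M_\kappa^!$ has bounded denominators, and $W$ preserves the space $M_k^!=f\,\Q[h,h^{-1}]$.

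\subsection{Hecke operators modulo exact forms}

Let $S^!\subset M_k^!$ consist of the forms whose constant terms at both cusps vanish.
Bol's identity
\begin{equation}
\label{eq:Bol}
\theta^{k-1}(u|_{2-k}\gamma)=(\theta^{k-1}u)|_k\gamma,
\end{equation}
valid for all holomorphic $u$ on $\HH$ and all $\gamma\in\mathrm{GL}_2^+(\R)$, shows that $\theta^{k-1}M_{2-k}^!\subset S^!$.
We call the elements of this subspace \emph{exact}.
The next lemma is well known (compare \cite{Gue2008,CC2017}), and in our situation it has a short proof.

\begin{lemma}
\label{lem:Hecke}
The classes of $f$ and $g$ form a basis of $S^!/\theta^{k-1}M_{2-k}^!$.
On this quotient $T_\ell$ acts as the scalar $a(\ell)$ and $U$ acts as the scalar $a(p)=\pm p^{k/2-1}$.
\end{lemma}

\begin{proof}
The form $h^m\psi_{2-k}$ has order $m$ at $\infty$ and order $-2-m$ at~$0$.
By subtracting an exact form from $F\in S^!$ we can therefore remove its pole at~$0$ and leave at most a simple pole at~$\infty$.
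What remains is a linear combination of $f$ and~$g$.

For $F,G\in S^!$ put
\[
\{F,G\}=[F,G]+[F|W,G|W],
\quad\text{where}\;
\Big[\sum c(n)q^n,\sum c'(n)q^n\Big]=\sum_{n\ne0}\frac{c(n)c'(-n)}{n^{k-1}}.
\]
This pairing is alternating, and $\{\theta^{k-1}u,G\}=0$ by the residue theorem for the weight~$2$ form~$uG$.
Since $\{f,g\}=1$, the quotient is a symplectic plane with basis $f,g$.
The involution $W$ is self-adjoint.
So is $T_\ell$, as one sees from its action on $q$-expansions and the fact that it commutes with~$W$.
A self-adjoint operator $T$ on a symplectic plane satisfies $\{TF,F\}=0$ for all~$F$, so it is a scalar, which can be read off from its action on~$f$.

Finally, for $F\in S^!$ the form $F|W+p^{1-k/2}UF$ is the trace of $F|W$ to level~$1$ (see \cite{AL1970}), and its constant term is zero.
It is exact, because there are no cusp forms of level~$1$ and weight~$k$, while the forms $j^mE_{14-k}/\eta^{24}$ of weight $2-k$ have poles of all positive orders.
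Thus $U$ preserves $S^!$ and acts on the quotient as $-p^{k/2-1}W$.
\end{proof}

\section{Eichler integrals and overconvergence}

By Lemma~\ref{lem:Hecke} there is $u\in M_{2-k}^!$, with a simple pole at~$\infty$, such that
\[
Ug-a(p)g=\theta^{k-1}u.
\]
Let $u_0\in\Q$ be its constant term.
Put $\lambda=p^{k-1}/a(p)$, so that $|\lambda|_p<1$.

\begin{definition}
The \emph{Eichler integrals} of $f$ and $g$ are
\[
\tilde f=\sum_{n\ge1}\frac{a(n)}{n^{k-1}}\,q^n
\quad\text{and}\quad
\tilde g=\frac{u_0}{p^{k-1}-a(p)}+\sum_{n\ne0}\frac{b(n)}{n^{k-1}}\,q^n.
\]
\end{definition}

Both have rational coefficients and converge on~$\HH$.
The constant term of $\tilde g$ is chosen so that
\begin{equation}
\label{eq:Ug}
\tilde g-\lambda U\tilde g=-u/a(p).
\end{equation}

\begin{lemma}
\label{lem:limit}
The limit \eqref{eq:alpha} exists, and coefficientwise in $\Q_p$ we have
\begin{equation}
\label{eq:series}
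\tilde g-\alpha_p\tilde f=-\frac1{a(p)}\sum_{n=0}^\infty\lambda^nU^nu.
\end{equation}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:Ug} gives
\[
\tilde g-\lambda^mU^m\tilde g=-\frac1{a(p)}\sum_{n=0}^{m-1}\lambda^nU^nu.
\]
As $u$ has bounded denominators, $\lambda^mU^m\tilde g$ converges coefficientwise, and its limit lies in $q\Q_p[[q]]$.
Applying $\theta^{k-1}$, we see that $a(p)^{-m}U^mg$ converges to a series $L\in q\Q_p[[q]]$.
Its first coefficient is the limit~\eqref{eq:alpha}, and $UL=a(p)L$.
For $\ell\ne p$ write $T_\ell g-a(\ell)g=\theta^{k-1}u_\ell$ with $u_\ell\in M_{2-k}^!$.
Then
\[
T_\ell L-a(\ell)L=\lim_{m\to\infty}\lambda^m\theta^{k-1}U^mu_\ell=0.
\]
The coefficients of $L$ thus obey the same Hecke recursions as those of~$f$.
Hence $L=\alpha_pf$, and $\lambda^mU^m\tilde g$ tends to $\alpha_p\tilde f$.
\end{proof}

Write $\psi=\psi_{2-k}$.
By Lemma~\ref{lem:psi}, the formula $\mathcal UP=U(\psi P)/\psi$ defines a linear operator on $\Q[h]$.
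For $0\le v<1$ consider the norm
\[
\Big\|\sum_nc_nh^n\Big\|_v=\sup_n|c_n|_p\,\rho^{vn}.
\]
Since $\|P\|_0$ is also the largest $p$-adic absolute value of a $q$-coefficient of $\psi P$, we have $\|\mathcal UP\|_0\le\|P\|_0$.
The next lemma says that $\mathcal U$ improves convergence.
This is the mechanism of Buzzard's continuation theorem \cite{Buz2003}; we derive it from the modular equation, in the manner of Lehner \cite{Leh1949}.

\begin{lemma}
\label{lem:U}
Let $0<v<1$ and $v'=\max\{v/p,\,1-p(1-v)\}$.
There is a constant $C_v$ such that $\|\mathcal UP\|_v\le C_v\|P\|_{v'}$ for all $P\in\Q[h]$.
\end{lemma}

\begin{proof}
For $m\in\Z$ put $X=h((z+m)/p)$ and $Z=h(-1/(z+m))$.
By \eqref{eq:hj} we have $Z=1/(\rho X)$ and $Q(Z)/Z=Q(h)/h$.
Write $Q(h)=\sum_iQ_ih^i$.
Multiplying the difference of the two sides by $hZ/(Z-h)$ gives $\sum_{r,s\ge1}Q_{r+s}Z^rh^s=1$, that is,
\[
X^p=\sum_{r=1}^pc_rX^{p-r},
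\quad\text{where}\;
c_r=\rho^{-r}\sum_{s=1}^{p+1-r}Q_{r+s}h^s.
\]
Multiply this by $X^{n-p}\psi((z+m)/p)$ and average over $m$ modulo~$p$.
We obtain
\begin{equation}
\label{eq:rec}
\mathcal Uh^n=\sum_{r=1}^pc_r\,\mathcal Uh^{n-r}\quad\text{for}\;n\ge p.
\end{equation}

We have $|Q_i|_p\le\rho^{-ip/(p+1)}$ for $i\ge2$.
For $p=5$ this bound already holds for all coefficients of $1+250h+3125h^2$, hence for those of its cube.
For $p=3$ it follows from $Q_2=10\cdot3^9$, $Q_3=4\cdot3^{14}$ and $Q_4=3^{18}$.
Therefore
\[
\frac{\log\|c_r\|_v}{r\log\rho}
\le\max_{1\le s\le p+1-r}\bigg(\frac1{p+1}+\frac sr\Big(v-\frac p{p+1}\Big)\bigg)\le v',
\]
because $1/p\le s/r\le p$.
Induction on $n$ in \eqref{eq:rec} now gives $\|\mathcal Uh^n\|_v\le C_v\rho^{v'n}$, which implies the claim.
\end{proof}

Let $\mathcal O\subset\Q_p[[h]]$ be the ring of series that converge on the disc $|h|_p<\rho$.

\begin{lemma}
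\label{lem:oc}
We have $\tilde g-\alpha_p\tilde f=\psi\,\Phi(h)$ for some $\Phi\in h^{-1}\mathcal O$.
\end{lemma}

\begin{proof}
In \eqref{eq:series}, $u/\psi$ belongs to $h^{-1}\Q[h]$.
For $n\ge1$ the functions $P_n=(U^nu)/\psi$ are polynomials in $h$ with $P_{n+1}=\mathcal UP_n$, so the norms $\|P_n\|_0$ are bounded.
Fix $0<v<1$ and put $t=v'/v$, which lies in $(0,1)$.
By Lemma~\ref{lem:U},
\[
\|P_{n+1}\|_v\le C_v\|P_n\|_{tv}\le C_v\|P_n\|_0^{1-t}\|P_n\|_v^t.
\]
Hence the norms $\|P_n\|_v$ are bounded too, and $\sum_n\lambda^nP_n$ converges for $\|\cdot\|_v$.
As $v<1$ is arbitrary, the sum lies in~$\mathcal O$.
\end{proof}

\section{A non-vanishing determinant}

Put $w=k-2$.
We use the following modified Serre derivatives (compare \cite[Sect.~5.2]{Zag2008}):
\begin{equation}
\label{eq:partial}
\partial_j=\sum_{i=0}^j\binom ji(w-i)!\,\Big(\frac{E_2}{12}\Big)^{j-i}\theta^i
\quad\text{for}\;0\le j\le w.
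\end{equation}
Comparing the coefficients of $\theta^i$, with the help of $\theta E_2=(E_2^2-E_4)/12$, one finds that
\begin{equation}
\label{eq:Serre}
(w-j)\,\partial_{j+1}=\Big(\theta-\frac{2j-w}{12}E_2\Big)\partial_j+\frac j{144}E_4\,\partial_{j-1}
\quad\text{for}\;0\le j<w.
\end{equation}
The operator in brackets is the Serre derivative in weight $2j-w$.
It follows by induction that, for every holomorphic function $Y$ on~$\HH$,
\begin{equation}
\label{eq:cov}
\partial_j(Y|_{-w}\gamma)=(\partial_jY)|_{2j-w}\gamma
\quad\text{for}\;\gamma\in\mathrm{SL}_2(\Z).
\end{equation}

\begin{definition}
\label{def:F}
Given integers $A$ and $B>0$, put $H=\max\{|A|,B\}$ and $Y=B\tilde g-A\tilde f$.
Define $F_0,\dots,F_{k-1}\in\Q[[q]]$ by
\[
F_j=h\,\psi_{w-2j}\,\partial_jY\quad\text{for}\;0\le j\le w,
\qquad F_{k-1}=1.
\]
\end{definition}

These series converge for $|q|<1$.
For a large integer $D$ we consider the $N=kD$ functions
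\begin{equation}
\label{eq:family}
h^mF_j,\quad\text{where}\;0\le m<D\;\text{and}\;0\le j<k.
\end{equation}
From now on, all constants and all estimates $O(\cdot)$ and $o(\cdot)$ are uniform in $A$ and~$B$; the latter refer to $D\to\infty$.

\begin{lemma}
\label{lem:zero}
Every non-trivial complex linear combination $G$ of the functions \eqref{eq:family} is non-zero, and its order at $q=0$ is at most $kD+O(1)$.
\end{lemma}

\begin{proof}
Write $G=P(h)+\mathcal DY$ with $\mathcal D=\sum_{j=0}^wP_j(h)\,h\,\psi_{w-2j}\,\partial_j$, where all the polynomials have degree less than~$D$.
The case $\mathcal D=0$ is trivial.
If some $P_j$ is non-zero, then $\mathcal D$ is a non-zero differential operator of order at most~$w$.
By \eqref{eq:cov} it intertwines the actions of $\Gamma_0(p)$ in weights $-w$ and~$0$.

Let $\mathcal P$ be the space of polynomials in $z$ of degree at most~$w$.
In weight $-w$ it is an irreducible representation of $\Gamma_0(p)$ with determinant~$1$.
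By \eqref{eq:Bol}, the space $\mathcal P\oplus\CC Y$ is also stable, and the action on its quotient by $\mathcal P$ is trivial.

We claim that $\mathcal D$ is injective on $\mathcal P\oplus\CC Y$.
Its kernel on $\mathcal P$ is stable and has dimension at most $w<\dim\mathcal P$, so it is zero.
A non-zero kernel on the larger space would therefore be spanned by an invariant function $Y-r$ with $r\in\mathcal P$.
Invariance under $z\mapsto z+1$ makes $r$ constant.
By \eqref{eq:Bol}, the form $Y-r$ is holomorphic at the cusp~$0$, because $Bg-Af$ vanishes there.
The weight~$2$ form $(Y-r)f$ then has constant term $-B$ at $\infty$ and $0$ at the cusp~$0$.
This contradicts the residue theorem, and the claim follows.

Next, $G\notin\mathcal D\mathcal P$.
Otherwise $\mathcal D(Y-r)=-P(h)$ for some $r\in\mathcal P$.
By injectivity $Y-r$ would be invariant, and we have just excluded this.

The $k$ functions $G,\mathcal D1,\mathcal Dz,\dots,\mathcal Dz^w$ thus form a basis of a representation of $\Gamma_0(p)$ in weight~$0$ with determinant~$1$.
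Their Wronskian $\Omega$ with respect to $\theta$ is non-zero, holomorphic on $\HH$ and modular of weight $k(k-1)$.
Let $z\to i\infty$ in a vertical strip.
The functions $\mathcal Dz^i$ and their derivatives are $O(|z|^w)$, so that $\ord_\infty\Omega\ge\ord_\infty G$.

To treat the other cusp, apply $z\mapsto-1/z$ and use \eqref{eq:cov}.
By \eqref{eq:Bol}, $Y$ becomes a polynomial in $z$ plus a power series in $q^{1/p}$.
The forms $P(h)$ and $P_j(h)h\psi_{w-2j}$ have poles of order at most $D+O(1)$ in $q^{1/p}$.
Hence $\ord_0\Omega\ge-kD-O(1)$.
The valence formula gives $\ord_\infty\Omega+\ord_0\Omega\le2(k-1)$, and the lemma follows.
\end{proof}

By Lemma~\ref{lem:zero}, the non-zero elements in the span of \eqref{eq:family} have exactly $N$ distinct orders $n_1<\dots<n_N$ at $q=0$, and
\begin{equation}
\label{eq:orders}
n_\nu=\nu+O(1).
\end{equation}

\begin{definition}
Let $M$ be the $N\times N$ matrix whose columns are indexed by the functions \eqref{eq:family} and whose $\nu$-th row consists of their coefficients of $q^{n_\nu}$.
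Put $\Delta=\det M\in\Q$.
\end{definition}

In a basis of the span whose members have orders $n_1,\dots,n_N$, the matrix becomes triangular, with the leading coefficients on its diagonal.
This shows that $\Delta\ne0$.
Since $h=q+O(q^2)$, it also shows that $\Delta$ does not change if we take the coefficients of $h^{n_\nu}$ instead of those of~$q^{n_\nu}$.

\section{Arithmetic properties}

Let $d_n$ be the least common multiple of $1,\dots,n$, with $d_0=1$.
By Definition~\ref{def:F} there is a positive integer $c_*$, depending only on~$p$, such that
\begin{equation}
\label{eq:trivial}
c_*\,d_{n_\nu}^{k-1}\cdot(\text{the $\nu$-th row of}\;M)\in\Z^N.
\end{equation}
For large primes $\ell$ one can do better.
Each application of $\theta$ to $Y$ removes a factor $\ell$ from the denominators.
The operator $\theta$ is not modular, but it becomes so modulo~$\ell$, thanks to the congruences
\begin{equation}
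\label{eq:Hasse}
E_{\ell-1}\equiv1\quad\text{and}\quad E_{\ell+1}\equiv E_2\pmod\ell
\qquad\text{for}\;\ell\ge5;
\end{equation}
see \cite{SD1973}.
To state the outcome, put
\[
\phi_i(x)=\min\bigg\{(k-x)_+,\;k-1-(k-1-i)\Big(1-\frac{2ix}k\Big)_+\bigg\}
\quad\text{for}\;1\le i\le k-1.
\]

\begin{lemma}
\label{lem:ell}
For every prime $\ell>\sqrt{n_N}$ which does not divide $6pc_*$, we have
\[
-v_\ell(\Delta)\le D\sum_{i=1}^{k-1}\phi_i\Big(\frac\ell D\Big)+O(1),
\]
uniformly in~$\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} the matrix $\ell^{k-1}M$ has entries in~$\Z_\ell$.
Let $e_i$ be the number of elementary divisors of $M$ over $\Z_\ell$ with valuation at most $i-k$.
Then
\[
-v_\ell(\Delta)\le e_1+\dots+e_{k-1}.
\]
By the Smith normal form, $e_i$ is the least number of generators of the image of
\begin{equation}
\label{eq:map}
\ell^{k-1-i}M\colon\Z_\ell^N\to(\Q_\ell/\Z_\ell)^N.
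\end{equation}
The rows with $n_\nu<\ell$ are integral, so that $e_i\le(kD-\ell)_++O(1)$ by~\eqref{eq:orders}.

To obtain the second bound in the definition of $\phi_i$, identify $\Z_\ell^N$ with the $\Z_\ell$-span $\Lambda$ of the functions~\eqref{eq:family}.
It is enough to find, in the kernel of \eqref{eq:map}, at least
\begin{equation}
\label{eq:count}
D+(k-1-i)\Big(D-\frac{2i\ell}k\Big)_+-O(1)
\end{equation}
elements that are linearly independent in $\Lambda/\ell\Lambda$.
The functions $1,h,\dots,h^{D-1}$ provide $D$ of them.
For the others, take $0\le j\le w-i$ and $m\ge0$, put $\kappa=w-2j-i(\ell+1)$, and define
\[
G_{j,m}=h^{m+1}\psi_\kappa\sum_{r=0}^i\binom irE_{\ell-1}^r\Big(-\frac{E_{\ell+1}}{12}\Big)^{i-r}\partial_{j+r}Y.
\]

The form $h^m\psi_\kappa E_{\ell-1}^rE_{\ell+1}^{i-r}$ has weight $w-2(j+r)$, and it is $\ell$-integral and holomorphic at~$\infty$.
By Lemma~\ref{lem:psi} it equals $\psi_{w-2(j+r)}$ times an $\ell$-integral polynomial in $h$ of degree at most $m+2i\ell/k+O(1)$.
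Therefore $G_{j,m}\in\Lambda$ whenever $m<D-2i\ell/k-C$, for a suitable constant~$C$.
The function of largest index that occurs in $G_{j,m}$ is $F_{j+i}$, and its polynomial coefficient is $h^m+O(h^{m+1})$.
So these $G_{j,m}$, together with the powers of~$h$, are independent modulo~$\ell$, and their number is as in~\eqref{eq:count}.

It remains to check that $G_{j,m}$ lies in the kernel.
Let $T$ be a variable, and let $\mathcal L$ be the $\Q[[q]]$-linear map which sends $T^r$ to $(w-r)!\,\theta^rY$ for $0\le r\le w$.
Then \eqref{eq:partial} reads $\partial_jY=\mathcal L\big((T+E_2/12)^j\big)$, and consequently
\[
G_{j,m}=h^{m+1}\psi_\kappa\,\mathcal L\bigg(\Big(E_{\ell-1}T+\frac{E_2E_{\ell-1}-E_{\ell+1}}{12}\Big)^i\Big(T+\frac{E_2}{12}\Big)^j\bigg).
\]
By \eqref{eq:Hasse}, the coefficient of $T^r$ in the argument of $\mathcal L$ is divisible by $\ell^{(i-r)_+}$.
On the other hand, for $n<\ell^2$ the coefficient of $q^n$ in $\theta^rY$ has valuation at least $r-(k-1)$.
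Since $n_N<\ell^2$, the coefficients of $q^{n_1},\dots,q^{n_N}$ in $\ell^{k-1-i}G_{j,m}$ are $\ell$-integral, as required.
\end{proof}

\begin{lemma}
\label{lem:arith}
We have
\[
\sum_{\ell\ne p}\log|\Delta|_\ell\le\tau D^2+o(D^2),
\quad\text{where}\;
\tau=\begin{cases}81/4&\text{if}\;p=5,\\13289/168&\text{if}\;p=3.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $\sqrt{n_N}>6pc_*$.
By \eqref{eq:trivial}, the primes $\ell\le\sqrt{n_N}$ contribute at most $O(D^{3/2}\log D)$, and the primes $\ell>n_N$ contribute at most~$0$.
For the remaining primes, Lemma~\ref{lem:ell} and the prime number theorem give the required bound with
\[
\tau=\sum_{i=1}^{k-1}\int_0^k\phi_i(x)\,\dd x.
\]
For $k=4$, the function $\phi_i$ is the minimum of $4-x$, of $3$ and, for $i=1,2$, of $i+x$.
The three integrals are $23/4$, $7$ and $15/2$.
For $k=6$, the function $\phi_i$ is the minimum of $6-x$, of $5$ and, for $i=1,2,3,4$ respectively, of
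\[
1+\tfrac43x,\quad2+2x,\quad3+2x,\quad4+\tfrac43x.
\]
The five integrals are $177/14$, $46/3$, $33/2$, $137/8$ and $35/2$.
\end{proof}

\section{Asymptotic estimates}

We begin with the place $p$, the only one at which we use that $A/B$ is close to~$\alpha_p$.

\begin{lemma}
\label{lem:padic}
If $|\alpha_p-A/B|_p\le\rho^{-kD}$, then
\[
\log|\Delta|_p\le-\binom k2D^2\log\rho+o(D^2).
\]
\end{lemma}

\begin{proof}
For $0\le j\le w$ write
\[
F_j=B\cdot h\psi_{w-2j}\,\partial_j(\tilde g-\alpha_p\tilde f)+B\Big(\alpha_p-\frac AB\Big)\cdot h\psi_{w-2j}\,\partial_j\tilde f.
\]
By Lemma~\ref{lem:oc}, the recursion \eqref{eq:Serre} and the identity $\theta h=\psi_2h$, the series $\partial_j(\tilde g-\alpha_p\tilde f)$ is a combination of $\Phi,\Phi',\dots,\Phi^{(j)}$ with coefficients in $M_{2j-w}^!$.
After multiplication by $h\psi_{w-2j}$ these coefficients lie in $M_0^!=\Q[h,h^{-1}]$.
The resulting series has no pole at $h=0$, so it belongs to~$\mathcal O$.
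In the series $h\psi_{w-2j}\partial_j\tilde f$, the coefficient of $q^n$ has $p$-adic absolute value $O(n^{k-1})$, and hence so does the coefficient of~$h^n$.

Fix $0<v<1$.
As $n_\nu\le kD+O(1)$ and $|B|_p\le1$, the coefficient of $h^{n_\nu}$ in $h^mF_j$ has $p$-adic absolute value at most $C_vD^{k-1}\rho^{v(m-n_\nu)}$, for some constant~$C_v$.
This also holds for $j=k-1$.
Expanding the determinant and using \eqref{eq:orders}, we get
\begin{align*}
\log|\Delta|_p
&\le v\bigg(k\sum_{m=0}^{D-1}m-\sum_{\nu=1}^Nn_\nu\bigg)\log\rho+O_v(D\log D)\\
&=-v\binom k2D^2\log\rho+O_v(D\log D).
\end{align*}
Since $v$ can be taken arbitrarily close to~$1$, the lemma follows.
\end{proof}

For the Archimedean place, fix $y>0$, write $h_x=h(x+iy)$, and introduce the Bost--Charles integral
\[
I(y)=\int_0^1\!\!\int_0^1\log|h_x-h_{x'}|\,\dd x\,\dd x'.
\]
Below $\varphi$ is Euler's function and $\omega(t)=\arccos t-t\sqrt{1-t^2}$.

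\begin{lemma}
\label{lem:I}
We have
\[
I(y)=-2\pi y+4\pi\sum_{\substack{0<c<1/y\\p\mid c}}\frac{\varphi(c)}{c^2}\,\omega(cy).
\]
\end{lemma}

\begin{proof}
Suppose that $z'=x'+iy$ is not an elliptic point, and let $\Gamma_\infty$ be the stabiliser of $\infty$ in $\Gamma_0(p)$.
As a function of $q$ in the unit disc, $h-h(z')$ has simple zeros at the points $e^{2\pi i\gamma z'}$ for $\gamma\in\Gamma_\infty\backslash\Gamma_0(p)$, and no other zeros.
Jensen's formula gives
\[
\int_0^1\log|h_x-h_{x'}|\,\dd x=\log|h_{x'}|+2\pi\sum_\gamma(\Imag\gamma z'-y)_+.
\]
Now integrate over~$x'$.
The first term yields $-2\pi y$, because $h/q$ has no zeros and equals $1$ at $q=0$.
The trivial coset contributes nothing.
The other cosets correspond to the coprime pairs $(c,d)$ with $c>0$ and $p\mid c$.
On unfolding the sum over $d$ in each residue class modulo~$c$, we find that a given $c$ contributes
\[
2\pi\varphi(c)\int_\R\bigg(\frac y{c^2(x^2+y^2)}-y\bigg)_+\dd x.
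\]
The last integral equals $2\omega(cy)/c^2$ if $cy<1$, and it vanishes otherwise.
\end{proof}

\begin{lemma}
\label{lem:arch}
We have
\[
\log|\Delta|\le\sigma(y)D^2+(k-1)D\log H+o(D^2),
\quad\text{where}\;
\sigma(y)=\pi k^2y+\frac k2I(y).
\]
\end{lemma}

\begin{proof}
Put $F_j^*=F_j/H$ for $j\le w$ and $F_{k-1}^*=1$.
These functions are bounded by a constant $C$ on the line $\Imag z=y$.
Take $x_1,\dots,x_D\in[0,1]$ for which the values $h_{x_m}$ are distinct; this holds for almost all choices.
Set
\[
L_m=\prod_{m'\ne m}(h-h_{x_{m'}})
\quad\text{and}\quad
V=\prod_{m<m'}|h_{x_m}-h_{x_{m'}}|.
\]
The passage from $1,h,\dots,h^{D-1}$ to $L_1,\dots,L_D$ has determinant of absolute value~$V$.

Equip the complex span of \eqref{eq:family} with the Hermitian product for which the functions $L_mF_j^*$ are orthonormal.
The Gram--Schmidt process, started from the highest order, gives another orthonormal basis $G_1,\dots,G_N$ of the form $G_\nu=c_\nu q^{n_\nu}+\dotsb$.
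Then
\begin{equation}
\label{eq:prod}
\prod_{\nu=1}^N|c_\nu|=|\Delta|\,V^kH^{-(k-1)D}.
\end{equation}
For any $\eps>0$, the Cauchy--Schwarz inequality gives
\[
|G_\nu(x+iy)|\le\frac{C\sqrt N}\eps\prod_{m=1}^D\max\{|h_x-h_{x_m}|,\eps\}.
\]
Since $\log|q^{-n_\nu}G_\nu|$ is subharmonic in the unit disc, it follows that
\[
\log|c_\nu|\le2\pi yn_\nu+\log\frac{C\sqrt N}\eps+\sum_{m=1}^D\int_0^1\log\max\{|h_x-h_{x_m}|,\eps\}\,\dd x.
\]

Insert this into the logarithm of \eqref{eq:prod} and average over $(x_1,\dots,x_D)\in[0,1]^D$.
The mean of $\log V$ is $\binom D2I(y)$, and so
\[
\log|\Delta|\le(k-1)D\log H-k\binom D2I(y)+2\pi y\sum_{\nu=1}^Nn_\nu+kD^2I_\eps+N\log\frac{C\sqrt N}\eps,
\]
where $I_\eps$ is the double integral of $\log\max\{|h_x-h_{x'}|,\eps\}$.
By monotone convergence, $I_\eps\to I(y)$ as $\eps\to0$.
It remains to take $\eps=1/D$ and to note that $\sum_\nu n_\nu=k^2D^2/2+O(D)$.
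\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
We choose $y=1/10$ and write $\sigma=\sigma(1/10)$.
By Lemma~\ref{lem:I},
\begin{alignat*}{2}
\sigma&=\frac{6\pi}5+\frac{32\pi}{25}\Big(\frac\pi3-\frac{\sqrt3}4\Big)=6.23969\dots&\quad&\text{for}\;p=5,\\
\sigma&=3\pi+12\pi\bigg(\frac29\,\omega\Big(\frac3{10}\Big)+\frac1{18}\,\omega\Big(\frac35\Big)+\frac2{27}\,\omega\Big(\frac9{10}\Big)\bigg)=18.73495\dots&\quad&\text{for}\;p=3.
\end{alignat*}
With $\tau$ as in Lemma~\ref{lem:arith}, the number $\delta=\binom k2\log\rho-\sigma-\tau$ is positive in both cases:
\begin{alignat*}{2}
\delta&=18\log5-\sigma-\frac{81}4=2.48018\dots&\quad&\text{for}\;p=5,\\
\delta&=90\log3-\sigma-\frac{13289}{168}=1.03895\dots&\quad&\text{for}\;p=3.
\end{alignat*}

Suppose that $|\alpha_p-A/B|_p\le\rho^{-kD}$.
As $\Delta$ is a non-zero rational number, the product formula and Lemmas \ref{lem:arith}, \ref{lem:padic} and~\ref{lem:arch} give
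\[
0=\log|\Delta|+\log|\Delta|_p+\sum_{\ell\ne p}\log|\Delta|_\ell
\le-\delta D^2+(k-1)D\log H+o(D^2).
\]
In other words, uniformly in $A$ and $B$,
\begin{equation}
\label{eq:final}
(\delta-o(1))D\le(k-1)\log H.
\end{equation}
If $\alpha_p$ were equal to $A/B$, this would hold for all large $D$ with $H$ fixed, which is impossible.
So $\alpha_p$ is irrational.

Now let $\mu>0$ be such that $|\alpha_p-A/B|_p<H^{-\mu}$ for infinitely many pairs $(A,B)$.
For each of them we may take $D=\lfloor\mu\log H/(k\log\rho)\rfloor$ in~\eqref{eq:final}.
Letting $H\to\infty$, we obtain
\[
\mu\le\frac{k(k-1)\log\rho}\delta=
\begin{cases}23.361\dots&\text{for}\;p=5,\\190.33\dots&\text{for}\;p=3.\end{cases}
\]
This proves the stated bounds for $\mu(\alpha_p)$.
\end{proof}

\section{Final remarks}

The irrationality of $\alpha_p$ can be restated as a property of Fourier coefficients.
Let $F=\sum c(n)q^n\in S^!$ be any form which is not exact.
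By Lemma~\ref{lem:Hecke} it differs by an exact form from $xf+yg$, where $x,y\in\Q$ are not both zero.
Hence $c(p^n)/a(p)^n$ tends to $x+y\alpha_p$, which is non-zero by Theorem~\ref{main}.
Therefore
\[
v_p\big(c(p^n)\big)-\Big(\frac k2-1\Big)n\quad\text{is constant for all large}\;n.
\]
In particular, a form in $S^!$ is exact as soon as the numbers $c(n)/n^{k-1}$, $n\ne0$, are bounded at the single prime~$p$.

Without the congruences \eqref{eq:Hasse}, the argument of Lemma~\ref{lem:arith} gives only $\tau=(k-1)(k^2-1)/2$.
This is the value that enters the basic holonomy bound of \cite{CDT2024}.
For $p=5$ it leaves $\delta=0.23\dots$, which still proves irrationality, though with a measure about ten times larger.
For $p=3$ it makes $\delta$ negative, so the full strength of Lemma~\ref{lem:ell} is needed there.

Our method depends on the inequality $\delta>0$, and it does not settle the question for general newforms.
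The next natural cases are $\eta(z)^8\eta(2z)^8$ at $p=2$ and the newform of weight~$4$ and level~$7$ at $p=7$.
For both, the analogous estimates fall short by less than ten per cent.
Ramanujan's form of weight~$12$ lies further out of reach, as does the transcendence of $\alpha_5$ and~$\alpha_3$.

\end{document}
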